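\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\title[Perron--Frobenius theory for critical points]{A Perron--Frobenius theorem for critical points and Johnson's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15B48; Secondary 15A18, 15A29, 30C15}
\keywords{Nonnegative matrices, critical points, Perron root, inverse eigenvalue problem, derivative companion}

\begin{document}
\begin{abstract}
Johnson conjectured that the critical points of the characteristic polynomial of a nonnegative matrix are again the spectrum of a nonnegative matrix. Monov conjectured that their power sums are nonnegative. Both statements are now known to fail in order seven. We prove that the Perron condition, which both of them predict, holds in every order and for every derivative, together with the analogue of Wielandt's comparison theorem. The proof places a complex charge at the origin and then removes all phases. We also prove Johnson's conjecture in order five, which leaves only order six undecided, and we disprove it for symmetric matrices. Finally, we show that Monov's inequality of degree $k$ holds for all nonnegative matrices exactly when $k\le6$.
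\end{abstract}
\maketitle

\section{Introduction}

By the Perron--Frobenius theorem, the spectral radius of an entrywise nonnegative matrix $A$ is one of its eigenvalues. Wielandt's comparison theorem adds that the same number bounds the spectrum of every complex matrix $B$ with $|b_{ij}|\le a_{ij}$. The Gauss--Lucas theorem confines the critical points of $p_A(z)=\det(zI-A)$ to the same disk. It does not say which critical point is the farthest from the origin.

A list of complex numbers is called \emph{realizable} if it is the spectrum of a nonnegative matrix; see the survey \cite{JMPP}. Let $A\ge0$ have order $n$, and let $w_1,\ldots,w_{n-1}$ be the zeros of $p_A'$. Johnson conjectured that this list is always realizable. Monov \cite{Monov} proposed the weaker assertion
\begin{equation}\label{eq:monov}
 \sigma_k(A):=\sum_{j=1}^{n-1}w_j^k\ge0,\qquad k=1,2,\ldots.
\end{equation}
Nonnegativity of all power sums forces the Perron condition \cite{Friedland}. Both conjectures therefore predict that
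\begin{equation}\label{eq:perron}
 \max_j|w_j|\ \text{ is a zero of }p_A'.
\end{equation}

Hoover, McCormick, Paparella and Thrall \cite{HMPT} verified Johnson's conjecture for several classes, including Sule\u{\i}manova spectra and the spectra of nonnegative companion matrices. They also record the results of Cronin and Laffey for $n\le4$, and for $n\le6$ when the trace is zero. In 2026 Colbrook \cite{Colbrook} refuted both conjectures in order seven. His example is the direct sum of $[1/2]$ and the permutation matrices of a $2$-cycle and a $4$-cycle, for which $\sigma_7=-8593/7^7$. (We quote this online note from memory and have recomputed the value.)

That example is not symmetric, it satisfies \eqref{eq:perron}, and it says nothing about smaller orders. It does show that \eqref{eq:perron} cannot be obtained from \eqref{eq:monov}. We know of no earlier proof of \eqref{eq:perron} in general, even for symmetric matrices. Our main result establishes it for all nonnegative matrices and all derivatives. We also settle Johnson's conjecture in order five, where it is true, and for symmetric matrices, where it is false. We have not been able to decide order six.

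The method has a parallel in Holtz's treatment of the reciprocal Schoenberg inequality \cite{Holtz}. For a polynomial $p$ with nonzero zeros $z_j$, she studies the equilibrium points of
\begin{equation}\label{eq:field}
 \frac1z+\sum_j\frac{\eta}{z-z_j}=\frac{p(z)+\eta zp'(z)}{zp(z)},\qquad\eta>0,
\end{equation}
and more generally allows unequal positive charges. A complex symmetric companion matrix lets her compare these points with those obtained when each $z_j$ is replaced by $|z_j|$. Our proof has analogues of both steps, the extra charge at the origin and the removal of phases. However, we remove the phases from the \emph{entries} of an arbitrary matrix, and we let $\eta$ be complex. Nonvanishing for a half-plane of charges turns out to be exactly the information needed to add one more row and column. The derivative is recovered as $\eta\to\infty$. A limit of the inverse of the symmetric companion, with unequal charges, enters our estimates for power sums.

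For diagonal matrices, the comparison of the largest critical points is contained in the majorization theorem of Schmeisser \cite{Schmeisser}; see also Cheung and Ng \cite{CN}. Our induction on principal submatrices is modelled on Dobrushin's argument for the hard-core gas, as presented in \cite{SS}. Differentiation adds a term to that recursion, and we control it by a complex form of the parallel sum inequality of Anderson and Duffin \cite{AD}. The Hessenberg realizations used in order five are of the kind studied in \cite{TM}.

\section{Definitions and notation}

Inequalities between matrices are entrywise, and $|B|=(|b_{ij}|)$. Put $V=\{1,\ldots,n\}$, with $n\ge2$ whenever critical points are mentioned. For $S\subseteq V$, let $p_{B,S}$ be the characteristic polynomial of the principal submatrix $B[S]$, with $p_{B,\varnothing}=1$. Zeros are counted with multiplicity.

A \emph{cycle} $\gamma$ is a directed cycle on distinct elements of $V$, and loops are allowed. Its weight $b_\gamma$ is the product of the entries of $B$ along it. Grouping the terms of a determinant by the cycle through $v\in S$ gives
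\begin{equation}\label{eq:cycles}
 p_{B,S}(x)=x\,p_{B,S\setminus v}(x)-\sum_{\gamma\ni v}b_\gamma\,p_{B,S\setminus\gamma}(x),
\end{equation}
where the sum is over cycles contained in $S$.

We write $s_k=\tr A^k$ and $m_k=s_k/n$, and $[t^k]f$ for the coefficient of $t^k$ in a formal series $f$. We use the inequalities of Loewy--London and Johnson \cite{LL,JMPP}: for $A\ge0$,
\begin{equation}\label{eq:JLL}
 m_{jk}\ge m_j^k\ge0,\qquad j,k\ge1.
\end{equation}

\section{Main results}

\subsection{The Perron condition for all derivatives}

\begin{theorem}\label{thm:perron}
Let $A\ge0$ have order $n$, and let $0\le m<n$. Then $p_A^{(m)}$ has a nonnegative zero. Let $\rho_m(A)$ be the largest one. For every complex matrix $B$ with $|B|\le A$,
\begin{equation}\label{eq:main}
 \bigl|p_B^{(m)}(z)\bigr|\ge p_A^{(m)}(|z|)>0
 \qquad\text{whenever }|z|>\rho_m(A).
\end{equation}
\end{theorem}

For $m=0$ this is classical. Taking $m=1$ and $B=A$ proves \eqref{eq:perron}.

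\begin{corollary}\label{cor:perron}
The number $\rho_m(A)$ is the largest modulus of a zero of $p_A^{(m)}$, and it is nondecreasing in every entry of $A$. If $\alpha=\min_ja_{jj}$, then all zeros of $p_A^{(m)}$ lie in the disk
\[
 |z-\alpha|\le\rho_m(A)-\alpha.
\]
If $\alpha>0$, then $\sigma_k(A)>0$ for all sufficiently large $k$.
\end{corollary}

Primitivity alone does not make $\rho_1(A)$ strictly dominant. For $n\ge3$, the companion matrix of $z^n-z-1$ is primitive, yet all its critical points have the same modulus.

\subsection{Realizability}

\begin{theorem}\label{thm:five}
If $A\ge0$ has order $n\le5$, then $p_A'/n$ is the characteristic polynomial of a nonnegative matrix.
\end{theorem}

\begin{theorem}\label{thm:symmetric}
There is a symmetric nonnegative matrix of order eight whose critical points satisfy \eqref{eq:monov} for every $k$ but are not realizable, even after any number of zeros is appended. Johnson's conjecture also fails for some symmetric matrices of order eight with all entries positive.
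\end{theorem}

\subsection{Power sums}

\begin{theorem}\label{thm:moments}
Let $k$ be a positive integer.
\begin{enumerate}
\item If $k\le6$, then $\sigma_k(A)\ge0$ for every nonnegative matrix $A$.
\item If $7\le k\le n$, then $\sigma_k(A)<0$ for some nonnegative matrix of order $n$.
\item If $A\ge0$ has order $n$ and real spectrum, then $\sigma_k(A)\ge0$ for all $k\le n$. For every odd $k$ one has $\sigma_k(A)\ge(1-k/n)s_k$.
\end{enumerate}
\end{theorem}

The matrices in (2) extend Colbrook's example. By Theorems~\ref{thm:five} and \ref{thm:moments}, the conjectures of Johnson and Monov hold for $n\le5$ and fail for every $n\ge7$.

\section{Charges at the origin and the Perron condition}

\subsection{A recursion}

Fix $A\ge0$, a matrix $B$ with $|B|\le A$, an integer $m\ge0$, and a point $z$ with $|z|=r>0$. For $\eta\in\mathbb C^m$ and $h\in\mathbb R^m$, put
\[
 G_S(\eta)=\prod_{i=1}^m\Bigl(1+z\eta_i\frac d{dx}\Bigr)p_{B,S}(x)\Big|_{x=z},\qquad
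 F_S(h)=\prod_{i=1}^m\Bigl(1+rh_i\frac d{dx}\Bigr)p_{A,S}(x)\Big|_{x=r}.
\]
The differential operators have constant coefficients. For $m=1$, $G_S$ is the numerator in \eqref{eq:field}. Both functions are affine in each coordinate, and $G_\varnothing=F_\varnothing=1$. Let $\eta^{(i)}$ be $\eta$ with its $i$th coordinate replaced by zero, and let $e_i$ be the $i$th unit vector.

For any polynomial $\varphi$ one has $\varphi(d/dx)(xf)=x\varphi(d/dx)f+\varphi'(d/dx)f$. Hence, for $v\in S$ and $W=S\setminus v$, identity \eqref{eq:cycles} gives
\begin{align}
 G_S(\eta)&=z\Bigl(G_W(\eta)+\sum_i\eta_iG_W(\eta^{(i)})\Bigr)
   -\sum_{\gamma\ni v}b_\gamma G_{S\setminus\gamma}(\eta),\label{eq:G}\\
 F_S(h)&=r\Bigl(F_W(h)+\sum_ih_iF_W(h^{(i)})\Bigr)
   -\sum_{\gamma\ni v}a_\gamma F_{S\setminus\gamma}(h).\label{eq:F}
\end{align}

\subsection{Real charges}

Call $h$ \emph{$S$-admissible} if $F_U(h)>0$ for every $U\subseteq S$. The next lemma says that, as one charge decreases, no subset loses positivity before $S$ does.

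\begin{lemma}\label{lem:real}
Let $S\ne\varnothing$, let $h$ be $S$-admissible, and fix $i$. Then
\[
 F_S(h^{(i)}+te_i)=b(k+t)
\]
for some $b>0$ and $k\in\mathbb R$, and $h^{(i)}+te_i$ is $S$-admissible exactly when $t>-k$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $I$ be the set of $t$ for which $h^{(i)}+te_i$ is $S$-admissible. It is defined by finitely many strict affine inequalities, so it is an open interval containing $h_i$. It is bounded below, because
\[
 F_{\{v\}}(h)=r-a_{vv}+r\sum_lh_l.
\]

Let $g\in\mathbb R^m$ be the vector corresponding to a finite endpoint of $I$. Then $F_U(g)\ge0$ for all $U\subseteq S$, with equality for at least one $U$. Choose a maximal such $U$; it is nonempty. Suppose that there is $v\in S\setminus U$. By the induction hypothesis, all first partial derivatives of $F_U$ are positive at $U$-admissible points, so they are nonnegative at $g$. Since $F_U(g)=0$, we have $F_U(g^{(l)})=-g_l\,\partial_lF_U(g)$. Now \eqref{eq:F} yields
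\[
 0\le F_{U\cup v}(g)\le-r\sum_lg_l^2\,\partial_lF_U(g)\le0.
\]
This contradicts maximality, and so $U=S$.

Thus the affine function $t\mapsto F_S(h^{(i)}+te_i)$ is positive on $I$ and vanishes at each finite endpoint of $I$. Since $I$ has a left endpoint, the slope is positive and there is no right endpoint.
\end{proof}

\subsection{Complex charges}

\begin{lemma}\label{lem:parallel}
Let $k,h\in\mathbb R$ with $k+h>0$. If $\Rea\kappa\ge k$ and $\Rea\eta\ge h$, then
\[
 \Rea\frac{\kappa\eta}{\kappa+\eta}\ge\frac{kh}{k+h}
 \qquad\text{and}\qquad
 \Rea\eta\ge\frac{kh}{k+h}.
\]
\end{lemma}

\begin{proof}
Put $x=\eta/(\kappa+\eta)$ and $y=\kappa/(\kappa+\eta)$. Then $x+y=1$ and
\[
 \frac{\kappa\eta}{\kappa+\eta}=\kappa|x|^2+\eta|y|^2.
\]
The real part of this expression is at least
\[
 k|x|^2+h|y|^2=\frac{kh|x+y|^2+|kx-hy|^2}{k+h}\ge\frac{kh}{k+h}.
\]
The second assertion follows from $h-kh/(k+h)=h^2/(k+h)$.
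\end{proof}

It matters that $k$ or $h$ may be negative here. This is what allows $r$ to lie below the spectral radius of $A$.

\begin{proposition}\label{prop:phases}
Let $h$ be $S$-admissible, and suppose that $\Rea\eta_i\ge h_i$ for every $i$. Then
\[
 \frac{|G_S(\eta)|}{F_S(h)}\ge\frac{|G_U(\eta)|}{F_U(h)}\ge1
 \qquad(U\subseteq S).
\]
\end{proposition}

\begin{proof}
We use induction on $|S|$, for all $h$ and $\eta$ simultaneously. The empty set is trivial. For the induction step it suffices to treat $U=W=S\setminus v$. The induction hypothesis gives $G_W(\eta)\ne0$ and
\begin{equation}\label{eq:cyclebound}
 \left|\frac{G_{S\setminus\gamma}(\eta)}{G_W(\eta)}\right|
 \le\frac{F_{S\setminus\gamma}(h)}{F_W(h)}\qquad(\gamma\ni v).
\end{equation}
We claim that, for each $i$,
\begin{equation}\label{eq:chargebound}
 \Rea\frac{\eta_iG_W(\eta^{(i)})}{G_W(\eta)}\ge\frac{h_iF_W(h^{(i)})}{F_W(h)}.
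\end{equation}

If $W=\varnothing$, this is the assumption $\Rea\eta_i\ge h_i$. Otherwise apply Lemma~\ref{lem:real} to $W$. With the number $k$ from that lemma, $k+h_i>0$, and the right side of \eqref{eq:chargebound} equals $kh_i/(k+h_i)$. Moreover, $h^{(i)}+te_i$ is $W$-admissible for every $t>-k$. By the induction hypothesis, the affine function
\[
 \xi\longmapsto G_W(\eta^{(i)}+\xi e_i)
\]
has no zero in the half-plane $\Rea\xi>-k$. It is therefore either a nonzero constant, or a nonzero multiple of $\kappa+\xi$ with $\Rea\kappa\ge k$. The quotient on the left of \eqref{eq:chargebound} is accordingly $\eta_i$ or $\kappa\eta_i/(\kappa+\eta_i)$. Lemma~\ref{lem:parallel} proves the claim.

Divide \eqref{eq:G} by $G_W(\eta)$. Using $|z\zeta|\ge r\Rea\zeta$ and $|b_\gamma|\le a_\gamma$, together with \eqref{eq:cyclebound}, \eqref{eq:chargebound} and \eqref{eq:F}, we obtain
\[
 \left|\frac{G_S(\eta)}{G_W(\eta)}\right|
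 \ge r\Bigl(1+\sum_i\frac{h_iF_W(h^{(i)})}{F_W(h)}\Bigr)
   -\sum_{\gamma\ni v}a_\gamma\frac{F_{S\setminus\gamma}(h)}{F_W(h)}
 =\frac{F_S(h)}{F_W(h)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perron}]
We use induction on $m$, for matrices of all orders. Let $\rho$ be the least nonnegative number such that $p_{A,U}^{(m)}(r)>0$ whenever $r>\rho$ and $|U|\ge m$.

Fix $z$ with $|z|=r>\rho$, and take $h=(t,\ldots,t)$. Then
\[
 F_U(h)=\sum_{j=0}^m\binom mj(rt)^jp_{A,U}^{(j)}(r).
\]
As a polynomial in $t$, this has positive leading coefficient. For $|U|\ge m$ that follows from the choice of $\rho$, and for $|U|<m$ it follows because $p_{A,U}$ is monic. Thus $h$ is $V$-admissible for large $t$, and Proposition~\ref{prop:phases} gives $|G_V(h)|\ge F_V(h)$. Dividing by $(rt)^m$ and letting $t\to\infty$ proves the inequalities in \eqref{eq:main} for $|z|>\rho$.

It remains to show that $p_A^{(m)}(\rho)=0$. If $\rho=0$, the case $B=A$ shows that all zeros of this nonconstant polynomial are at the origin.

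Let $\rho>0$. Then $p_{A,U}^{(m)}(\rho)\ge0$ for every $U$, with equality for some $U$ of size greater than $m$. Choose a maximal such $U$, and suppose that there is $v\notin U$. Differentiating \eqref{eq:cycles} $m$ times gives
\begin{equation}\label{eq:last}
 0\le p_{A,U\cup v}^{(m)}(\rho)\le m\,p_{A,U}^{(m-1)}(\rho),
\end{equation}
where the last term is zero if $m=0$. If $m\ge1$, the induction hypothesis says that $\rho'=\rho_{m-1}(A[U])$ is a zero of $p_{A,U}^{(m-1)}$ of largest modulus. The Gauss--Lucas theorem gives $\rho\le\rho'$. Since $p_{A,U}^{(m-1)}$ is increasing on $[\rho,\infty)$, it is nonpositive at $\rho$. In either case \eqref{eq:last} contradicts the maximality of $U$. Hence $U=V$ and $\rho=\rho_m(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perron}]
The first two assertions follow by taking $B=A$ and $0\le B\le A$, respectively. The disk is obtained by applying the first assertion to $A-\alpha I$. If $\alpha>0$, then $\rho_1(A)\ge\alpha$, and every critical point other than $\rho_1(A)$ has strictly smaller modulus. Its powers therefore dominate $\sigma_k(A)$ for large $k$.
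\end{proof}

\section{Order five and the symmetric obstruction}

\subsection{Chain matrices}

A \emph{chain matrix} is a nonnegative matrix with ones on the superdiagonal and zeros above it. Chain matrices can be concatenated: form their direct sum and fill the superdiagonal with ones. The characteristic polynomials multiply. Adding $t\ge0$ to entry $j$ of the last row subtracts from the characteristic polynomial $t$ times that of the leading block of order $j-1$.

Call a real list $(x_1,\ldots,x_N)$ \emph{alternating} if
\[
 x_1\ge-x_2\ge x_3\ge\cdots\ge(-1)^{N-1}x_N\ge0.
\]
A theorem of Holtz \cite{Holtz05} states that, when all these inequalities are strict, the list is the spectrum of a symmetric tridiagonal matrix with positive off-diagonal entries and diagonal $(a,0,\ldots,0)$. We pass to a limit and replace each off-diagonal pair $(c,c)$ by $(1,c^2)$. It follows that \emph{every alternating list is realized by a chain matrix whose first diagonal entry is the sum of the list}.

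In particular, every real pair with nonnegative sum is realized by a chain matrix. Such a pair is either alternating or consists of two nonnegative numbers.

\subsection{Removing the long cycles}

Put $d_v=a_{vv}$ and $c_{uv}=a_{uv}a_{vu}$. Keep only the loops and $2$-cycles in the expansion of $p_{A,S}$. This gives the matching polynomial
\[
 \mu_S(z)=\sum_{M}\ \prod_{uv\in M}(-c_{uv})\prod_{v\text{ not covered by }M}(z-d_v),
\]
where $M$ runs over the matchings in $S$.

By the Heilmann--Lieb theorem \cite{HL}, $\mu_S$ has only real zeros, and those of $\mu_{S\setminus v}$ interlace them weakly. Indeed, the recursion
\[
 \frac{\mu_S}{\mu_{S\setminus v}}=z-d_v-\sum_{u\in S\setminus v}c_{uv}\frac{\mu_{S\setminus\{u,v\}}}{\mu_{S\setminus v}}
\]
shows inductively that this quotient maps the upper half-plane into itself. By Markov's lemma, interlacing passes to the derivatives; see \cite{RS}.

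Write $\mu=\mu_V$ and $\nu=\mu'/n$, with zeros $x_1\ge\cdots\ge x_n$ and $y_1\ge\cdots\ge y_{n-1}$, respectively. Increasing $d_v$ by $\varepsilon$ replaces $\mu$ by $\mu-\varepsilon\mu_{V\setminus v}$. By interlacing, every $x_j$ and every $y_j$ is therefore nondecreasing in $d_v$. When all $d_v$ vanish, both lists are symmetric about zero. Hence
\begin{equation}\label{eq:pairs}
 x_j+x_{n+1-j}\ge0,\qquad y_j+y_{n-j}\ge0.
\end{equation}

\begin{lemma}\label{lem:corner}
Let $n=5$, order the vertices so that $d_1\ge\cdots\ge d_5$, and put $\delta=(d_1+d_2)/2$. Then $\nu$ is the characteristic polynomial of a chain matrix $H$ with $h_{11}\ge\delta$.
\end{lemma}

\begin{proof}
Since $\mu_{\{1,2\}}'=2(z-\delta)$, interlacing gives $y_1\ge\delta$. Also
\[
 s:=y_1+y_2+y_3+y_4=\tfrac45\sum_vd_v\ge\tfrac85\delta.
\]
We use \eqref{eq:pairs} throughout and distinguish four cases. In each, the first list mentioned supplies the first block of $H$.

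\emph{Case 1: $y_3\le0$ and $y_2+y_4\le0$.} The list $(y_1,y_4,y_2,y_3)$ is alternating, so $h_{11}=s\ge\delta$.

\emph{Case 2: $y_3\le0<y_2+y_4$.} Concatenate the alternating lists $(y_1,y_3)$ and $(y_2,y_4)$, so that $h_{11}=y_1+y_3$. Write
\[
 y_1=c+R,\qquad y_2=c+aR,\qquad y_3=c-bR,\qquad y_4=c-R.
\]
Here $R>0$, $a\le1$, $b\le1$ and $0\le c\le bR$. Rolle's theorem gives $\mu(y_1)\le0\le\mu(y_4)$, and so
\[
 0\ge\int_{y_4}^{y_1}\nu(z)\,dz=\tfrac43R^5\bigl(ab-\tfrac15\bigr).
\]
Thus $a+b\le1+ab\le6/5$, and $5a+7b=5(a+b)+2b\le8$. Consequently
\[
 8h_{11}-5s=R(8-5a-3b)-4c\ge R(8-5a-7b)\ge0,
\]
which gives $h_{11}\ge\delta$.

\emph{Case 3: $y_3>0$ and $y_2+y_4\ge0$.} Concatenate $(y_1)$, $(y_3)$ and the pair $(y_2,y_4)$. Then $h_{11}=y_1\ge\delta$.

\emph{Case 4: $y_3>0>y_2+y_4$.} Concatenate the alternating lists $(y_1,y_4,y_2)$ and $(y_3)$. We may assume $\delta>0$. We show, without using the hypotheses of this case, that $y_1+y_2+y_4\ge\delta$.

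By monotonicity it suffices to do so when $d_3=d_4=d_5=0$. Then $\sum_jx_j=2\delta$ and $s=8\delta/5$, so the assertion becomes $y_3\le\xi:=3\delta/5$. The cubic $\mu_{\{3,4,5\}}$ is now odd, and interlacing gives $x_4\le0$. If $x_3\le\xi$, then $y_3\le x_3\le\xi$.

Otherwise $x_4<\xi<x_3$. The function $\mu'/\mu$ decreases on $(x_4,x_3)$ and vanishes at $y_3$, so it is enough to prove
\begin{equation}\label{eq:balance}
 \frac1{\xi-x_4}+\frac1{\xi-x_5}\le\frac1{x_1-\xi}+\frac1{x_2-\xi}+\frac1{x_3-\xi}.
\end{equation}
If $x_3\le4\delta/5$, the last term is at least $5/\delta$, while the left side is at most $2/\xi=10/(3\delta)$. If $x_3>4\delta/5$, the nonnegative numbers $x_1+x_5$ and $x_2+x_4$ have sum $2\delta-x_3<2\xi$. Hence $x_1-\xi\le\xi-x_5$ and $x_2-\xi\le\xi-x_4$, and \eqref{eq:balance} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
On at most five vertices, no two cycles of length at least three are disjoint. Therefore
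\[
 p_A=\mu-\sum_{|\gamma|\ge3}a_\gamma\,\mu_{V\setminus\gamma}.
\]
If $n\le4$, it follows that $p_A'/n=\nu-c$ with $c\ge0$. By \eqref{eq:pairs}, $\nu$ is realized by a chain matrix, and we add $c$ to its lower left entry.

Let $n=5$. A $3$-cycle omitting $u$ and $v$ contributes $-a_\gamma(2z-d_u-d_v)$ to $p_A'$, and $d_u+d_v\le2\delta$. A $4$-cycle contributes $-a_\gamma$, and a $5$-cycle contributes nothing. Hence
\[
 \tfrac15p_A'(z)=\nu(z)-b(z-\delta)-c,\qquad b,c\ge0.
\]
Take $H$ from Lemma~\ref{lem:corner}. Add $b$ to its $(4,2)$ entry and $c+b(h_{11}-\delta)$ to its $(4,1)$ entry. The resulting matrix is nonnegative and has the required characteristic polynomial.
\end{proof}

\subsection{A symmetric counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let
\[
 A=\begin{pmatrix}0&6\\6&0\end{pmatrix}\oplus
   \begin{pmatrix}0&3&3\\3&0&3\\3&3&0\end{pmatrix}\oplus
   \begin{pmatrix}0&2&2\sqrt3\\2&0&2\sqrt3\\2\sqrt3&2\sqrt3&0\end{pmatrix}.
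\]
Then $p_A(z)=(z-6)^3(z+2)(z+3)^2(z+4)(z+6)$. The critical points are $6,6,-3$ and
\[
 w\in(-2,6),\qquad v_1\in(-3,-2),\qquad v_2\in(-4,-3),\qquad v_3\in(-6,-4).
\]
Their sum is zero, and their even power sums are positive. For odd $k\ge3$,
\[
 \sigma_k(A)>6^k-4^k-2\cdot3^k-2^k>0.
\]
Thus \eqref{eq:monov} holds.

Suppose that a nonnegative matrix realizes these points, possibly with extra zeros. Its diagonal vanishes, and its spectral radius $6$ is a double eigenvalue. The Perron root of an irreducible matrix is simple, so the Frobenius normal form has two irreducible diagonal blocks with Perron root $6$. Both have trace zero. For at least one of them, the remaining nonzero eigenvalues all belong to $\{v_1,-3,v_2,v_3\}$. Some subset of this set therefore has sum $-6$.

The intervals above exclude every subset except $\{v_1,v_2\}$. We would then have $v_1=-3+u$ and $v_2=-3-u$ with $0<u<1$. But
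\[
 \frac{p_A'}{p_A}(-3+u)=\frac3{u-9}+\frac1{u+3}+\frac2u+\frac1{u-1}+\frac1{u+1},
\]
and the values of this expression at $u$ and $-u$ add up to
\[
 \frac{48u^2}{(81-u^2)(9-u^2)}\ne0.
\]
This is a contradiction.

Finally, a realizable list of spectral radius $\rho$ is realized by a matrix with entries in $[0,\rho]$: keep only the irreducible diagonal blocks, and give each constant row sums by a diagonal similarity. The realizable lists of length seven therefore form a closed set. Adding a sufficiently small positive number to every entry of $A$ thus gives a positive symmetric counterexample.
\end{proof}

\section{The symmetric companion and power sums}

\subsection{Representation}

Place charges $\alpha_j\ge0$ of total mass one at points $z_j$, and set
\[
 Z=\diag(z_j),\qquad u=(\sqrt{\alpha_j}),\qquad\Pi=I-uu^T,\qquad
 C=\Pi Z\Pi,\qquad y=\Pi Zu.
\]
The complex symmetric matrix $C$ is the compression used by Pereira \cite{Pereira} and Malamud \cite{Malamud}. It is also the limit of the inverse of the symmetric companion in \cite{Holtz} as the charge at the origin tends to zero. Put
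\[
 M(t)=\sum_j\frac{\alpha_j}{1-tz_j}=u^T(I-tZ)^{-1}u.
\]
Taking the Schur complement with respect to $u$ and $u^\perp$ gives
\begin{equation}\label{eq:schur}
 \frac1{M(t)}=1-t\,u^TZu-\sum_{j\ge0}(y^TC^jy)\,t^{j+2}.
\end{equation}
If the $z_j$ are real, then $y^TC^{2j}y=\|C^jy\|^2$. In that case the even part of $1/M$ has the form $1-\Phi$, where $\Phi$ has nonnegative coefficients.

For equal charges at the eigenvalues of $A$, we have $M(t)=1+\sum_{k\ge1}m_kt^k$ and $\prod_j(1-tw_j)=\det(I-tA)M(t)$. Taking logarithms gives
\begin{equation}\label{eq:sigma}
 \sigma_k(A)=s_k-k\,[t^k]\log M(t).
\end{equation}

\subsection{Real spectra}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(3)]
The critical points are real, so even $k$ need no argument. Write $M=E+O$, with $E$ even and $O$ odd. The coefficients of $O$ are nonnegative.

For $0\le\theta\le1$, the series $M_\theta=E+\theta O$ belongs to the charges $(1\pm\theta)/(2n)$ at the points $\pm\lambda_j$, where the $\lambda_j$ are the eigenvalues of $A$. By \eqref{eq:schur}, the even part of $1/M_\theta$ is $1-\Phi_\theta$, where $\Phi_\theta$ has nonnegative coefficients. Now
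\[
 \log M=\log E+\int_0^1\frac O{M_\theta}\,d\theta,
\]
and $\log E$ is even. For odd $k$ it follows that
\[
 [t^k]\log M=\int_0^1[t^k]\bigl(O(1-\Phi_\theta)\bigr)\,d\theta\le m_k.
\]
Together with \eqref{eq:sigma}, this gives $\sigma_k(A)\ge(1-k/n)s_k$.
\end{proof}

\subsection{The threshold at degree six}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(1) and (2)]
In (1), Theorem~\ref{thm:five} allows us to assume $n\ge6$. Put $x=m_1$ and $q=m_2$. Expanding the logarithm in \eqref{eq:sigma} gives $\sigma_k(A)=(n-k)m_k+D_k$, where
\begin{align*}
 D_1&=0,\qquad D_2=x^2,\qquad D_3=x(3q-x^2),\\
 D_4&=4x(m_3-x^3)+2(q-x^2)^2+3x^4,\\
 D_5&=5x(m_4-q^2)+5m_3(q-x^2)+x^3(5q-x^2),\\
 D_6&=6x(m_5-x^5)+6(m_4-q^2)(q-x^2)+3(m_3-2xq+x^3)^2\\
    &\qquad+(q-x^2)^2(4q-x^2)+5x^6.
\end{align*}
Every term is nonnegative by \eqref{eq:JLL}.

For (2), put $\ell=k-3\ge4$. Let $A$ be the direct sum of $[1/n]$, a $2$-cycle of weight one, an $\ell$-cycle of weight $T>0$, and a zero matrix of order $n-k$. Since $\ell<k<2\ell$, the trace $s_k$ does not depend on $T$. Moreover,
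\[
 M(t)=M_0(t)+\frac{\ell T}{n}t^\ell+O(t^{2\ell}),
\]
where $M_0$ is the series for $T=0$. Thus $\sigma_k(A)$ is an affine function of $T$, with slope $-(k\ell/n)[t^3]M_0^{-1}$.

The first three moments in $M_0$ are $m_1=n^{-2}$, $m_2=(2+n^{-2})/n$ and $m_3=n^{-4}$. Hence
\[
 [t^3]M_0^{-1}=2m_1m_2-m_3-m_1^3=\frac{4n^3-(n-1)^2}{n^6}>0.
\]
The slope is negative, so $\sigma_k(A)<0$ for large $T$.
\end{proof}

\begin{remark}[What is not proved]
Neither conjecture is decided here in order six. In that order a loop, a $2$-cycle and a $3$-cycle can be pairwise disjoint, and the derivative acquires a quadratic term that Lemma~\ref{lem:corner} does not control. We also do not know whether \eqref{eq:monov} holds for all symmetric nonnegative matrices when $k$ is odd and larger than $n$.
\end{remark}

\end{document}
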